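\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\F}{\mathbb F_2}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}

\title{A short construction of holomorphic framed conformal nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kawahigashi and Suthichitranont proved that every triply even binary code $D$ of length $16n$ containing the all-one word gives a holomorphic framed local conformal net with structure codes $(D^\perp,D)$. We give a short proof. All irreducible sectors of the code net have spin $\pm1$. One braid identity then shows that they form a vector space over $\F_2$, and an explicit formula produces a copy of $D$ on which the spin is trivial.
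\end{abstract}

\section{The theorem and its history}

Let $\V=\Vir_{1/2}^{\otimes N}$, where $\Vir_{1/2}$ is the Virasoro net with central charge $1/2$. The irreducible sectors of $\V$ are labelled by the tuples $\lambda\in\{0,\frac12,\frac1{16}\}^N$. Let $\tau(\lambda)\in\F^N$ be the word with $1$'s exactly where $\lambda_i=\frac1{16}$. For $x\in\F^N$, let $\psi_x$ be the sector with $\frac12$ where $x_i=1$ and $0$ elsewhere. We write $\one$ for the all-one word and $\prec$ for ``is a direct summand of''.

A \emph{framed net} is an irreducible local extension $\A\supset\V$ \cite{KL2}. If $\theta_\A$ is the restriction to $\V$ of its vacuum representation, its \emph{structure codes} are
\[
\{x:\psi_x\prec\theta_\A\}\qquad\text{and}\qquad\{\tau(\lambda):\lambda\prec\theta_\A\}.
\]
A net is \emph{holomorphic} if it is completely rational and has $\mu$-index $1$.

\begin{theorem}[{\cite[Theorem 3.4]{KS}}]
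Let $N$ be a positive multiple of $16$. Let $D\subset\F^N$ be a linear code which contains $\one$ and has all weights divisible by $8$, and put $C=D^\perp$. Then there is a holomorphic framed local conformal net with structure codes $(C,D)$. It is a two-step simple current extension $(\V\rtimes C)\rtimes D$.
\end{theorem}

\paragraph{Known proofs.}
We know of two. In both, the main task is to show that the sectors needed for the second extension have dimension one.

The direct proof in \cite{KS} decomposes the sectors induced from $\V$ to $\V\rtimes C$. It uses a bound from \cite{LY} on the subcodes of $C$ supported on words of $D$, a count of the $\mu$-index with the Cauchy--Schwarz inequality, a lemma on multiplicities, and the Verlinde formula. It treats $\dim D=1$ and $\dim D=2$ separately. It then inducts on $\dim D$ through chains of intermediate nets, with two further cases, one of which involves a fermionic extension.

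The second route starts from the earlier theorem of Lam and Yamauchi \cite{LY}, which is the same statement for vertex operator algebras. It rests on the module theory of code vertex operator algebras and on doubly even self-dual subcodes. It can be transferred to nets by the correspondence between extensions in the two settings \cite{Gui,CGGH}; see also the recent preprint \cite{OA}.

\paragraph{What is new.}
Our contribution is the proof. The point is that the induced sectors never have to be decomposed, because their spins already force what is needed. The argument has no multiplicity count, no induction, no case distinction and no structure theory of codes. It uses no result of \cite{KS} or \cite{LY}, only the standard background in Section 2, on which \cite{KS} also relies.

Two ingredients have antecedents. The Lemma in Section 3 is known in the theory of Frobenius--Schur indicators \cite{BR,WW}, where it follows from Bantay's formula \cite{Ba}. We prove it in full, by reducing the usual argument for that formula to one braid identity. Step 3 in Section 4 solves a linear equation whose homogeneous version was used by Lam and Shimakura \cite[Section 3]{LS} to study uniqueness of framed vertex operator algebras.

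\section{Standard facts}

Nets are local and conformal, and a sector of a net is a DHR sector of finite dimension. We write $ab$ for the product of sectors and $\langle a,b\rangle=\dim\Hom(a,b)$.

\paragraph{(A) Modularity.}
The sectors of a completely rational net form a unitary modular tensor category \cite{KLM}. We recall what this provides (see \cite{FRS} or \cite[Chapter 8]{EGNO}). There is a natural unitary braiding $\varepsilon(a,b)$, with monodromy $m(a,b)=\varepsilon(b,a)\varepsilon(a,b)$. There is a cyclic trace $\Tr$, multiplicative on tensor products, with $\Tr 1_a=\dim a$. An irreducible $a$ has a \emph{spin} $\omega(a)$, equal to $e^{2\pi ih}$ where $h$ is its conformal weight \cite{GL}. For irreducible $a,b,\nu$ we have $\dim a\ge1$, $\langle\id,ab\rangle\le1$, and
\begin{equation}\label{ribbon}
\Tr\varepsilon(a,a)=\omega(a)\dim a,\qquad
m(a,b)\,v=\frac{\omega(\nu)}{\omega(a)\omega(b)}\,v\quad\text{for }v\in\Hom(\nu,ab).
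\end{equation}
Modularity means that the matrix $Y_{a,b}=\Tr m(a,b)$, indexed by the irreducible sectors, is invertible.

\paragraph{(B) The net $\V$.}
It is completely rational with $\mu$-index $4^N$, and $\omega(\lambda)=\exp(2\pi i\sum_j\lambda_j)$ \cite{KL1,KL2}. Its sectors multiply coordinatewise, with unit $0$ and
\[
\tfrac12\times\tfrac12=0,\qquad \tfrac12\times\tfrac1{16}=\tfrac1{16},\qquad \tfrac1{16}\times\tfrac1{16}=0\oplus\tfrac12 .
\]
So the $\psi_x$ have dimension one and satisfy $\psi_x\psi_y=\psi_{x+y}$, and every irreducible $\nu\prec\lambda\lambda'$ has $\tau(\nu)=\tau(\lambda)+\tau(\lambda')$. Multiplication by $\psi_x$ changes $\lambda_j$ by $\pm\frac12$ if $x_j=1$ and $\tau(\lambda)_j=0$, and fixes it otherwise. Hence
\begin{equation}\label{shift}
\omega(\psi_x\lambda)=(-1)^{x\cdot(\one+\tau(\lambda))}\,\omega(\lambda).
\end{equation}

\paragraph{(C) Simple current extensions.}
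Let $\M$ be completely rational, and let $\Gamma$ be a group of sectors of $\M$, all of dimension $1$ and spin $1$. Then there is an irreducible local extension $\M\rtimes\Gamma$ of index $|\Gamma|$, whose vacuum representation restricts to $\theta=\bigoplus_{\gamma\in\Gamma}\gamma$ \cite[Lemma 2.1]{KL2}. It is conformal \cite[Lemma 2.9]{Xu} and completely rational \cite{Lo}, with $\mu$-index $\mu_\M/|\Gamma|^2$ \cite[Proposition 24]{KLM}.

\paragraph{(D) Induction and restriction.}
In the situation of (C), $\alpha$-induction sends a sector $\lambda$ of $\M$ to a class $\alpha_\lambda$ of endomorphisms of a local algebra of $\M\rtimes\Gamma$. It preserves the identity, sums, products and dimensions. Let $\lambda,\lambda'$ be irreducible sectors of $\M$, and let $g$ be an irreducible sector of $\M\rtimes\Gamma$. Then:
\begin{itemize}
\item[(D1)] $\langle\alpha_\lambda,\alpha_{\lambda'}\rangle=\langle\theta\lambda,\lambda'\rangle$.
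\item[(D2)] If $m(\gamma,\lambda)=1$ for all $\gamma\in\Gamma$, then $\alpha_\lambda$ is a DHR sector of $\M\rtimes\Gamma$.
\item[(D3)] $g\prec\alpha_\lambda$ if and only if $\lambda\prec g|_\M$. In this case we say that $g$ \emph{lies over} $\lambda$.
\item[(D4)] If $g$ lies over $\lambda$, then $\omega(g)=\omega(\lambda)$.
\end{itemize}
For all but (D4), see \cite[Section 3]{LR} and \cite[Section 3]{BE}. Fact (D4) is a consequence of the spin--statistics theorem \cite{GL}: the spin is the scalar by which the rotation by $2\pi$ acts, and restriction to $\M$ does not change that operator.

\section{Spins $\pm1$ force dimension one}

\begin{lemma}
Suppose that every irreducible sector of a completely rational net has spin $\pm1$. Then every irreducible sector $a$ satisfies $\dim a=1$ and $aa=\id$.
\end{lemma}

\begin{proof}
Let $b$ be any irreducible sector. By \eqref{ribbon} and the hypothesis, $m(a,b)^2=1$.

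On a product of three sectors, let $s_1$ denote the braiding of the first two factors and $s_2$ that of the last two. On $aab$ we have
\[
s_1=\varepsilon(a,a)\otimes1_b,\qquad s_2^2=1_a\otimes m(a,b),\qquad s_2s_1^2s_2=m(aa,b).
\]
Using the braid relation $s_1s_2s_1=s_2s_1s_2$ twice gives
\[
s_1\,m(aa,b)=(s_1s_2s_1)s_1s_2=s_2(s_1s_2s_1)s_2=s_2^2\,s_1\,s_2^2 .
\]
Since $s_2^2$ is its own inverse, the right side has the same trace as $s_1$. Thus
\[
\Tr\bigl(s_1\,m(aa,b)\bigr)=\omega(a)\dim a\,\dim b=\omega(a)\dim a\;Y_{\id,b}.
\]

To compute this trace in a second way, choose isometries $v_i\in\Hom(\nu_i,aa)$ with $\nu_i$ irreducible and $\sum_iv_iv_i^*=1$. Each $e_i=v_i^*\varepsilon(a,a)v_i$ is a scalar of modulus at most $1$. Naturality gives $m(aa,b)(v_i\otimes1_b)=(v_i\otimes1_b)\,m(\nu_i,b)$, so
\[
\Tr\bigl(s_1\,m(aa,b)\bigr)
=\sum_i\Tr\bigl((v_i^*\otimes1_b)\,s_1\,m(aa,b)\,(v_i\otimes1_b)\bigr)
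=\sum_ie_i\,Y_{\nu_i,b}.
\]

The two expressions agree for every $b$, and the rows of $Y$ are linearly independent. Hence
\[
\omega(a)\dim a=\sum_{i:\ \nu_i=\id}e_i .
\]
The left side has modulus $\dim a\ge1$, and the sum has at most one term. Therefore $\dim a=1$ and $\id\prec aa$, which gives $aa=\id$.
\end{proof}

\section{Proof of the theorem}

Since $\one\in D$, we have $\omega(\psi_c)=(-1)^{c\cdot\one}=1$ for all $c\in C$. So (C) gives a completely rational net $\B=\V\rtimes C$ with $\theta=\bigoplus_{c\in C}\psi_c$. Let $G$ be the set of irreducible sectors of $\B$.

\paragraph{Step 1: the spins of $\B$.}
Let $g\in G$, and choose an irreducible $\lambda\prec g|_\V$. Then $g$ lies over exactly the sectors $\psi_c\lambda$ with $c\in C$. Indeed, if $g$ lies over $\lambda'$, then $\langle\alpha_\lambda,\alpha_{\lambda'}\rangle\neq0$, so $\lambda'\prec\theta\lambda$ by (D1). Conversely, $\alpha_{\psi_c}$ has dimension one and contains $\id$ by (D1), so $\alpha_{\psi_c\lambda}=\alpha_\lambda$. In particular, $\tau(g):=\tau(\lambda)$ is well defined.

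We claim that $\tau(G)=D$. By \eqref{shift} and $\one\in D=C^\perp$, every irreducible sector $\lambda$ of $\V$ satisfies
\[
\tau(\lambda)\in D\quad\Longleftrightarrow\quad\omega(\psi_c\lambda)=\omega(\lambda)\ \text{ for all }c\in C.
\]
If some $g$ lies over $\lambda$, then the condition on the right holds by (D4). Conversely, if it holds, then $m(\psi_c,\lambda)=1$ for all $c\in C$ by \eqref{ribbon}. So $\alpha_\lambda$ is a DHR sector by (D2), and its irreducible summands lie over $\lambda$. This proves the claim.

It follows that if $g$ lies over $\lambda$, then the number of entries $\frac1{16}$ in $\lambda$ is divisible by $8$, so $\sum_j\lambda_j\in\frac12\mathbb Z$. If $\tau(g)=\one$, this sum is the integer $N/16$. By (D4),
\begin{equation}\label{spins}
\omega(g)=\pm1\ \text{ for all }g\in G,\qquad\text{and}\qquad\omega(g)=1\ \text{ if }\tau(g)=\one .
\end{equation}

\paragraph{Step 2: $G$ is a quadratic space.}
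By \eqref{spins} and the Lemma, all elements of $G$ have dimension one, and $G$ is a vector space over $\F$ under the product of sectors. We write it additively. Define $q:G\to\F$ by $\omega(g)=(-1)^{q(g)}$. By \eqref{ribbon}, $m(g,g')$ is the scalar $(-1)^{q(g+g')+q(g)+q(g')}$. By the hexagon identities, this scalar is multiplicative in each variable. So $q$ is a quadratic form.

If $g,g'$ lie over $\lambda,\lambda'$, then $g+g'\prec\alpha_{\lambda\lambda'}$, so $g+g'$ lies over a summand of $\lambda\lambda'$. Hence $\tau:G\to D$ is linear.

For $x\in\F^N$, put $\kappa(x)=\alpha_{\psi_x}$. It has dimension one, and it is a DHR sector by Step 1 because $\tau(\psi_x)=0$. So $\kappa:\F^N\to G$ is a linear map with $\tau\circ\kappa=0$. If $g$ lies over $\lambda$, then $g+\kappa(x)$ lies over $\psi_x\lambda$. Therefore \eqref{shift} and (D4) give
\begin{equation}\label{q}
q\bigl(g+\kappa(x)\bigr)=q(g)+x\cdot\bigl(\one+\tau(g)\bigr).
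\end{equation}

\paragraph{Step 3: a copy of $D$ with trivial spin.}
Choose a basis $d_1,\dots,d_k$ of $D$ with $d_1=\one$. Choose $x_j\in\F^N$ with $x_j\cdot d_i=\delta_{ij}$, and $g_i\in G$ with $\tau(g_i)=d_i$. Since $q$ is a quadratic form, there are $r_{ij}\in\F$ such that
\[
q\Bigl(\sum_it_ig_i\Bigr)=\sum_{i\le j}r_{ij}t_it_j\qquad\text{for all }t\in\F^k .
\]
Here $r_{11}=q(g_1)=0$ by \eqref{spins}. Put
\[
\tilde g_i=g_i+\sum_{j\ge i}r_{ij}\,\kappa(x_j).
\]
Since $x_j\cdot(\one+\sum_lt_ld_l)=\delta_{1j}+t_j$, equation \eqref{q} gives
\[
q\Bigl(\sum_it_i\tilde g_i\Bigr)
=\sum_{i\le j}r_{ij}t_it_j+\sum_{i\le j}r_{ij}t_i(\delta_{1j}+t_j)
=r_{11}t_1=0 .
\]
So every element of the span $\Delta$ of $\tilde g_1,\dots,\tilde g_k$ has spin $1$. As $\tau(\tilde g_i)=d_i$, the map $\tau$ restricts to an isomorphism $\Delta\cong D$.

\paragraph{Step 4: the net.}
By (C), $\A=\B\rtimes\Delta$ is a completely rational local conformal net. Since $|C|\,|D|=2^N$, its $\mu$-index is $4^N/(|C|^2|D|^2)=1$. So $\A$ is holomorphic.

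Its vacuum representation restricts to $\V$ as $\theta_\A=\bigoplus_{g\in\Delta}g|_\V$. Every irreducible summand $\lambda$ of $g|_\V$ has $\tau(\lambda)=\tau(g)$, so the words $\tau(\lambda)$ with $\lambda\prec\theta_\A$ are exactly those of $D$. The summands with $\tau(\lambda)=0$ come only from the vacuum sector of $\B$, whose restriction is $\bigoplus_{c\in C}\psi_c$. In particular $\id$ occurs once in $\theta_\A$, so the extension $\V\subset\A$ is irreducible. Thus $\A$ is a holomorphic framed net with structure codes $(C,D)$. \qed

\begin{remark}
The proof of Proposition 3.3 in the arXiv version of \cite{KS} ends by choosing a sector of spin $1$ over each generator of $D$ and taking the group they generate. These choices have to be made compatibly. For example, if $k\ge3$, then by \eqref{q} the sectors $\tilde g_2+\kappa(x_3)$ and $\tilde g_3$ both have spin $1$, while their product has spin $-1$. Step 3 supplies a compatible choice.
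\end{remark}

\end{document}
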